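\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[No hyperbolic sets in $J_\infty$: a short proof]{A short proof that $J_\infty$ contains no hyperbolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Levin and Przytycki proved that, for an infinitely renormalizable quadratic polynomial, no hyperbolic set lies in the intersection $J_\infty$ of the orbits of the small Julia sets. We give a short proof, which uses a single renormalization of large period and an elementary estimate for external rays.
\end{abstract}

\maketitle

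\section{Introduction}

Let $f(z)=z^2+c$. A non-empty compact set $X\subset\C$ with $f(X)\subset X$ is {\it hyperbolic} if there are $C>0$ and $\lambda>1$ such that $|(f^k)'(x)|\ge C\lambda^k$ for all $x\in X$ and $k\ge0$. Such a set lies in the Julia set $J(f)$. Since $X$ is bounded, it makes no difference whether the derivative is Euclidean or spherical.

A {\it renormalization} of $f$ of period $p\ge2$ is a quadratic-like restriction of $f^p$ around $0$ whose filled Julia set is connected \cite{DH}. This set and its images under the iterates of $f$ are the {\it small Julia sets}. The renormalization is {\it simple} if two different small Julia sets can meet only at a point that separates neither of them \cite{McM}. Suppose that $f$ is infinitely renormalizable. Denote by $1=p_0<p_1<p_2<\dots$ the periods of its simple renormalizations, and by $J_n$ the small Julia set of period $p_n$ containing $0$, with $J_0=J(f)$. Put
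$$J_\infty=\bigcap_{n\ge0}\ \bigcup_{j=0}^{p_n-1}f^j(J_n).$$
The purpose of this note is to give a new proof of the following result.

\begin{theorem}[Levin and Przytycki \cite{LP1}]\label{main}
For every infinitely renormalizable quadratic polynomial, $J_\infty$ contains no hyperbolic sets.
\end{theorem}

The difficulty is that the diameters of the sets $J_n$ need not tend to zero, see \cite{Mi0}. Two consequences of the theorem are derived in \cite{LP1}. Every orbit in $J_\infty$ accumulates at some point of $\omega(0)$, and a quadratic Julia set without irrationally indifferent cycles is locally connected at the points of its hyperbolic sets. Levin and Przytycki later excluded all invariant probability measures on $J_\infty$ with positive Lyapunov exponent, provided that infinitely many renormalizations are satellite \cite{LP2}. For recent results on the area of $J_\infty$, see \cite{Lim}.

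The proof in \cite{LP1} obtains external rays to a hyperbolic set $X\subset J_\infty$ from Przytycki's theorem on telescopes \cite{Pr}. It then studies the limit continuum $\bigcap_n f(J_n)$, proves a recurrence property of its external angles by means of laminations and the theory of rotation sets \cite{BS}, and ends by treating separately the cases where $X$ has one or two points in this continuum. We keep the starting idea of \cite{LP1}, which is to compare the rays landing on $X$ with the two `windows' of angles of a renormalization. None of the steps just listed is needed.

Here is the argument. Fix one large $n$. The angles of $f(J_n)$ are coded by sequences of $0$'s and $1$'s, and two consecutive symbols determine $p_n$ iterates of an angle up to a small error. The code of a ray landing on $X$ contains $01$, $10$ and one of $00$, $11$. Hence one of the two rays with constant code stays near $X$ at low levels. These two rays have the same landing point, and this forces the other one to stay near $X$ too. All four words are now accounted for, so the whole orbit of $J_n$ is near $X$. This is impossible because $0\in J_n$.

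The estimate for rays in Section \ref{access} comes from Benini and Lyubich \cite{BL}. Lemma \ref{land} is their accessibility argument, which we include in full, and Lemma \ref{tail} is a two-sided variant of the same estimate. The new point is to use it to pass from one ray to the other through their common landing point.

\section{Preliminaries}\label{prel}

From now on $f$ is infinitely renormalizable. The facts quoted in (A)--(C) are classical.

{\bf (A)}. Let $\psi$ be the conformal map of $\{|w|>1\}$ onto the basin of infinity which satisfies $\psi(w^2)=f(\psi(w))$. For $t\in{\bf S}^1=\R/\Z$ and $u>0$, the point of {\it level} $u$ on the external ray $R_t$ is
$$R_t(u)=\psi(e^{u+2\pi it}).$$
With $\sigma(t)=2t$ we have $f(R_t(u))=R_{\sigma t}(2u)$. If $R_t$ lands, $R_t(0)$ denotes its landing point. We write $O(t)=\{\sigma^kt:k\ge0\}$. Every periodic ray lands, and every repelling periodic point is the landing point of a periodic ray \cite[Theorems 18.10 and 18.11]{Mi1}.

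For each fixed $D>1$,
\begin{equation}\label{shrink}
\sup_t\ \diam R_t([u/D,u])\to0\quad\mbox{as }u\to0.
\end{equation}
Indeed, Koebe's theorem gives $(|w|-1)|\psi'(w)|\le4\dist(\psi(w),J(f))$, and the right side tends to $0$ uniformly as $|w|\to1$. So the length of the arc in (\ref{shrink}) is $o(1)\cdot\log\frac{e^u-1}{e^{u/D}-1}$, and the logarithm tends to $\log D$.

{\bf (B)}. All cycles of $f$ are repelling, the filled Julia set has no interior, and the forward invariant set $J_\infty$ contains no periodic points; see \cite[Chapter 8]{McM}. We have $f^{p_n}(J_n)=J_n$. By the straightening theorem \cite{DH}, $J_n$ is a non-degenerate continuum in which periodic points are dense.

{\bf (C)}. We recall how a simple renormalization is cut out by rays; see \cite[Section 8]{Mi2}, and also \cite{D}, \cite{McM}. Let $n\ge1$ and $p=p_n$. There are angles $0<\theta_0<\theta_1<1$, fixed by $\sigma^p$, whose rays land at one point $\beta\in f(J_n)$. Put $\ell=2^{-p}(\theta_1-\theta_0)$. The rays of angles $\theta_0+\ell$ and $\theta_1-\ell$ land at one point $\beta'$, and $f^p(\beta')=\beta$. The set $f(J_n)$ lies in the closure of the domain $U$ between these two pairs of rays.

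The rays contained in $U$ have their angles in the two disjoint windows
$$I_0=[\theta_0,\theta_0+\ell],\qquad I_1=[\theta_1-\ell,\theta_1].$$
Let $\Theta=\{s:\sigma^{kp}s\in I_0\cup I_1\mbox{ for all }k\ge0\}$. Then
\begin{equation}\label{theta}
R_s\mbox{ lands at }y\in f(J_n)\mbox{ and }f^{kp}(y)\ne\beta\mbox{ for all }k\ge0\ \Longrightarrow\ s\in\Theta.
\end{equation}
Indeed, each point $f^{kp}(y)$ belongs to $f(J_n)\setminus\{\beta,\beta'\}\subset U$. A ray landing there cannot meet $\partial U$, so it is contained in $U$.

\section{Accessibility}\label{access}

Let $X$ be a hyperbolic set of $f$. Denote by $B(x,a)$ the closed disk of radius $a$ about $x$, and put $X_a=\bigcup_{x\in X}B(x,a)$. We fix some constants, none of which depends on $n$.

Take $m$ such that $g=f^m$ satisfies $|g'|\ge3$ on $X$, and let $D=2^m$. Take $r>0$ such that $|g'(z)-g'(x)|\le1$ whenever $x\in X$ and $z\in B(x,7r)$. Then
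\begin{equation}\label{exp}
|g(z)-g(w)|\ge2|z-w|\quad\mbox{for }x\in X\mbox{ and }z,w\in B(x,7r).
\end{equation}
As $g'(0)=0$, we have $0\notin X_{7r}$.

Next take $\rho\in(0,r]$ such that $f^i(B(x,\rho))\subset X_r$ for $x\in X$ and $0\le i<m$. By (\ref{exp}), for each $x\in X$ a branch of $g^{-1}$ maps $B(g(x),\rho)$ into $B(x,\rho/2)$. Finally, take $h>0$ so small that
\begin{itemize}
\item[(a)] $\diam R_t([u/D,u])\le\rho/2$ for all $t$ and all $0<u\le h$;
\item[(b)] every disk $B(x,\rho)$, $x\in X$, contains a point of level $h$.
\end{itemize}
Here (a) comes from (\ref{shrink}), and (b) holds for small $h$ because $X$ is a compact subset of the boundary of the basin of infinity. Define the continuous map
$$\phi:{\bf S}^1\to\C,\qquad\phi(t)=R_t(h).$$

\begin{lemma}\label{land}
Every $x\in X$ is the landing point of a ray $R_t$ such that $\phi(O(t))\subset X_r$.
\end{lemma}

\begin{proof}
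Let $x_k=g^k(x)$ and fix $j\ge0$. We find angles $s_j,s_{j-1},\dots,s_0$ such that $\sigma^ms_k=s_{k+1}$ for $k<j$ and
$$R_{s_k}([D^{k-j}h,h])\subset B(x_k,\rho),\qquad 0\le k\le j.$$
The angle $s_j$ is given by (b). Once $s_{k+1}$ is found, pull its arc back by the branch of $g^{-1}$ at $x_k$. This gives an arc $R_{s_k}([D^{k-j}h,h/D])$ in $B(x_k,\rho/2)$. By (a), its continuation up to the level $h$ stays in $B(x_k,\rho)$.

Let $t$ be a limit point of the angles $s_0$ as $j\to\infty$. By continuity,
$$R_{\sigma^{mk}t}((0,h])\subset B(x_k,\rho)\quad\mbox{for all }k\ge0.$$
If $y\in J(f)$ is a limit point of $R_t$, then $|g^k(y)-g^k(x)|\le\rho$ for all $k$, and (\ref{exp}) gives $y=x$. So $R_t$ lands at $x$. Moreover, for $0\le i<m$,
$$\phi(\sigma^{mk+i}t)=f^i\big(R_{\sigma^{mk}t}(2^{-i}h)\big)\in f^i(B(x_k,\rho))\subset X_r.\qedhere$$
\end{proof}

The next lemma will be used in both directions, with $u=h$ and with $u=0$.

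\begin{lemma}\label{tail}
Let $s$ be a periodic angle and let $u\in[0,h]$. If $R_\tau(u)\in X_{5r}$ for all $\tau\in O(s)$, then $|\phi(\tau)-R_\tau(0)|\le r$ for all $\tau\in O(s)$.
\end{lemma}

\begin{proof}
For $0\le a\le u\le b\le h$ put
$$M(a,b)=\max_{\tau\in O(s)}\diam R_\tau([a,b]).$$
There are finitely many rays here and they all land, so $M$ is continuous.

Suppose that $M(a,b)\le2r$. Then each arc $R_\tau([a,b])$ lies in a disk $B(x,7r)$ with $x\in X$. By (a), the part of this arc with levels at least $b/D$ has diameter at most $r/2$. If $a<b/D$, the remaining part $R_\tau([a,b/D])$ is mapped by $g$ into $R_{\sigma^m\tau}([a,b])$, so by (\ref{exp}) its diameter is at most $M(a,b)/2$. Thus $M(a,b)\le r/2+M(a,b)/2$, that is, $M(a,b)\le r$.

Hence $M$ takes no value in $(r,2r]$. Its domain is connected and $M(u,u)=0$, so $M(0,h)\le r$.
\end{proof}

\section{A combinatorial property}

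We use the notation of (C). For sets of angles, say that $E$ is {\it $\varepsilon$-close to} $E'$ if each point of $E$ is at distance at most $\varepsilon$ from some point of $E'$.

\begin{lemma}\label{words}
Let $t\in\Theta$ have an infinite orbit. Then:
\begin{itemize}
\item[(i)] for at least one $i\in\{0,1\}$, $O(\theta_i)$ is $2^{-p}$-close to $O(t)$;
\item[(ii)] for every $s\in\Theta$, $O(s)$ is $2^{-p}$-close to $O(t)\cup O(\theta_0)\cup O(\theta_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The {\it code} of $s\in\Theta$ is the sequence $e_0e_1e_2\dots$ defined by $\sigma^{kp}s\in I_{e_k}$. The code of $\theta_i$ is $iii\dots$. The map $\sigma^p$ sends each window affinely onto $[\theta_0,\theta_1]$ with slope $2^p$. So two angles whose codes agree in the first $k$ places differ by at most $2^{-kp}$. In particular, the code determines the angle, and
\begin{itemize}
\item[$(*)$] if the codes of $s,s'\in\Theta$ begin with the same two symbols, then $\dist(\sigma^js,\sigma^js')\le2^{-p}$ for $0\le j<p$.
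\end{itemize}

Since $O(t)$ is infinite, the code of $t$ is not eventually periodic. It is not eventually constant, so it contains both $01$ and $10$. It is not alternating, so it contains $ii$ for some $i$. Applying $(*)$ to $\theta_i$ and a suitable $\sigma^{qp}t$ gives (i).

Each of the four words of length two begins the code of $\theta_0$, of $\theta_1$, or of some $\sigma^{qp}t$. Applying $(*)$ to each of the angles $\sigma^{kp}s$, $k\ge0$, gives (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $X\subset J_\infty$ is a hyperbolic set, and let $r$, $h$, $\phi$ be as in Section \ref{access}. By the uniform continuity of $\phi$, we can fix $n\ge1$ so large that, with $p=p_n$,
\begin{equation}\label{cont}
|\phi(s)-\phi(s')|\le r\quad\mbox{whenever }\dist(s,s')\le2^{-p}.
\end{equation}
Let $\theta_0$, $\theta_1$, $\beta$, $\Theta$ be given by (C) for this $n$.

1. The set $X$ is forward invariant and lies in the orbit of $J_n$, so it contains a point $x\in f(J_n)$. By (B), $x$ is not eventually periodic. Lemma \ref{land} gives a ray $R_t$ landing at $x$ with
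$$\phi(O(t))\subset X_r.$$
The orbit of $t$ is infinite because that of $x$ is, and $t\in\Theta$ by (\ref{theta}).

2. By Lemma \ref{words}(i) and (\ref{cont}), $\phi(O(\theta_i))\subset X_{2r}$ for some $i$. Lemma \ref{tail}, applied to $\theta_i$ with $u=h$, shows that the $f$-orbit of $\beta$ lies in $X_{3r}$.

3. The ray of angle $\theta_{1-i}$ also lands at $\beta$. So Lemma \ref{tail} applies to $\theta_{1-i}$ with $u=0$, and gives $\phi(O(\theta_{1-i}))\subset X_{4r}$. Now Lemma \ref{words}(ii) and (\ref{cont}) yield
$$\phi(O(s))\subset X_{5r}\quad\mbox{for every }s\in\Theta.$$

4. Let $y\in J_n$ be a periodic point with $f(y)\ne\beta$. A periodic ray $R_s$ lands at $f(y)$. Since $f(y)$ is periodic and $\beta$ is fixed by $f^p$, no iterate of $f^p$ sends $f(y)$ to $\beta$. Thus $s\in\Theta$ by (\ref{theta}). By Step 3 and Lemma \ref{tail} with $u=h$, the cycle of $y$ lies in $X_{6r}$.

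By (B), such points $y$ are dense in $J_n$. Hence $0\in J_n\subset X_{6r}$, which contradicts $0\notin X_{7r}$. \qed

\section{Final remarks}

1. The inclusion $X\subset J_\infty$ was used only in Step 1. So the proof shows that if $X$ is any hyperbolic set of $f$, then for all large $n$ every point of $X\cap f(J_n)$ is eventually periodic.

2. The degree enters through Lemma \ref{words}. For $z^d+c$ there are $d$ windows, and when $d>2$ a code which is not eventually periodic may omit some of the symbols. We make no claim about that case, nor about the conjecture in \cite{LP1} that $J_\infty$ carries no invariant probability measure with positive Lyapunov exponent.

\end{document}
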